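\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\He}{\mathbf{H}_{\mathrm{e}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\trho}{\tilde{\rho}}

\begin{document}

\title{A Short Proof of the Eavesdropper Capacity Bound for Massive MIMO
with Low-resolution DACs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

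\begin{abstract}
In this paper, we give an elementary proof of the bound of Xu, Xu, Zhu, Ng, and
Swindlehurst on the ergodic capacity of an eavesdropper in a massive
multiple-input multiple-output (MIMO) downlink with artificial noise (AN) and
low-resolution digital-to-analog converters (DACs). The original derivation
approximates the eavesdropper's noise covariance by a Wishart matrix. We instead
rotate the data beam into one of the AN beams, which leaves their joint
distribution unchanged. Differentiating this symmetry once and taking a trace
gives two relations, from which the bound follows by elementary algebra. Null-space
and random AN are handled together, and no approximation, eigenvalue
density, or random matrix limit theorem is needed. The proof covers the whole
parameter range of the original theorem, allows any full-rank eavesdropper
channel, and yields a strictly smaller bound.
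\end{abstract}

\section{Introduction}

A base station (BS) that does not know the channel of an eavesdropper can still
protect its users by transmitting artificial noise (AN) along with their data
\cite{Goel}. The secrecy rate is then evaluated by subtracting the
eavesdropper's capacity from the user rate, so a guarantee of secrecy requires
an upper bound on that capacity. For massive multiple-input multiple-output
(MIMO) systems, Zhu, Schober, and Bhargava \cite{Zhu} proposed such a bound in
closed form. Xu \emph{et al.} \cite{Xu} extended the analysis to a BS with
low-resolution digital-to-analog converters (DACs), whose quantization noise
also disturbs the eavesdropper. Their main result, \cite[Theorem~1]{Xu}, is the
subject of this paper.

The derivation in \cite{Xu} splits the eavesdropper's noise covariance into two
weighted Wishart matrices, replaces the sum by one Wishart matrix with the same
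first two moments, and applies large-matrix limits to its inverse. The error of
the replacement is not controlled. This method comes from \cite{Zhu}, where a
footnote to Theorem~2 points out that it leaves the bound unproved, and it is
used again for correlated channels in \cite{Yang}. We are not aware of a
published derivation of the theorem that avoids it.

Rigorous tools for the signal-to-interference-and-noise ratio (SINR) of an
optimal linear receiver do exist. Its distribution under independent Rayleigh
interferers was found in \cite{Gao}. Its large-system limit was obtained in
\cite{Tse} for independent signatures and in \cite{Debbah} for orthonormal
ones, and the two cases were treated jointly in \cite{Peacock}. An upper bound,
however, needs much less than a distribution or a limit. The contributions of
this work are as follows:

1) We bound the mean SINR in every finite dimension by combining a symmetry
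identity with a trace identity. The only probabilistic inequality needed to
close these two relations is that a variance is nonnegative.

2) We deduce \cite[Theorem~1]{Xu} for both AN designs and all admissible
parameters. The convergence of the quantization noise covariance, which is
asserted in \cite{Xu}, is proved here in the form required. Apart from textbook
probability, the only imported result is one classical moment formula used in
that step.

3) The same argument gives a strictly smaller bound and does not require the
eavesdropper's channel to be Gaussian.

Both identities are of a known kind. Differentiating an invariance of a matrix
distribution is a standard device, used for example by Pastur and Vasilchuk
\cite{Pastur}, and trace identities underlie the fixed-point equations of
\cite{Tse,Debbah,Peacock}. What we add is the observation that the pair gives
the desired inequality directly, without concentration of the SINR.

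Section~II specifies the model, Section~III states and discusses the results,
and Section~IV concludes. The proofs are in the appendices.

\emph{Notation}: Superscripts $*$ and $H$ indicate conjugation and conjugate
transposition. The operator $\diag(\cdot)$ sets the off-diagonal entries of a
matrix to zero, and $\mathbf{A}\preceq\mathbf{B}$ means that
$\mathbf{B}-\mathbf{A}$ is positive semidefinite. We write $Y_N=O_P(c_N)$ if
$Y_N/c_N$ is bounded in probability.

\section{System Model}

In this section, we recall the model of \cite{Xu} and put the eavesdropper's
SINR in a convenient form.

\subsection{Quantized Massive MIMO Transmission}

A BS with $N$ antennas serves $K$ single-antenna users while an eavesdropper
listens with $M$ antennas. Let $L\triangleq N-K$. The ratios
$\alpha\triangleq M/N$ and $\beta\triangleq K/N$ are positive and fixed, with
$\alpha+\beta<1$, that is, $M<L$. The user channel
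$\bH\in\mathbb{C}^{K\times N}$ has independent $\mathcal{CN}(0,1)$ entries. As
in \cite{Xu}, the data are precoded by the zero-forcing matrix
\begin{equation}
\bW=[\bw_1,\dots,\bw_K]=\sqrt{\frac{K}{\tr\{\bG^{-1}\}}}\;\bH^H\bG^{-1},
\qquad \bG\triangleq\bH\bH^H,
\end{equation}
so that $\tr\{\bW\bW^H\}=K$. The AN is shaped by a matrix
$\bV=[\bv_1,\dots,\bv_L]\in\mathbb{C}^{N\times L}$ with unit-norm columns. A
fraction $\phi\in(0,1]$ of the total power $P$ goes to the data, which gives the
powers $p=\phi P/K$ per data stream and $q=(1-\phi)P/L$ per AN stream.

The DACs have distortion factor $\rho\in(0,1)$. They scale the signal by
$\sqrt{1-\rho}$ and add noise with covariance
\begin{equation}
\mathbf{C}_{\mathrm{DA}}=\rho\,\diag\left(p\bW\bW^H+q\bV\bV^H\right).
\end{equation}
The eavesdropper's channel $\He\in\mathbb{C}^{M\times N}$ is independent of
$(\bH,\bV)$ and has rank $M$ almost surely. This includes the Rayleigh channel
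of \cite{Xu}. The eavesdropper has no thermal noise and cancels the other users'
data, so its ergodic capacity for the message of user $k$ is
\begin{equation}
C_k=\E\{\log_2(1+\Gamma_k)\},\qquad
\Gamma_k\triangleq(1-\rho)p\,\bw_k^H\He^H\mathbf{X}^{-1}\He\bw_k,
\end{equation}
where $\mathbf{X}\triangleq\He\left[(1-\rho)q\bV\bV^H
+\mathbf{C}_{\mathrm{DA}}\right]\He^H$.

\subsection{AN Design Methods}

\subsubsection{Null-Space Artificial Noise}
The columns of $\bV$ are an orthonormal basis of the null-space of $\bH$. Since
only $\bV\bV^H$ enters $\Gamma_k$, we may draw this basis uniformly at random.

\subsubsection{Random Artificial Noise}
The columns of $\bV$ are independent of each other and of $\bH$, and each is
uniform on the unit sphere, i.e., a normalized Gaussian vector \cite{Zhu}.

For a fixed unitary $\bU$, the channel $\bH\bU^H$ has the same law as $\bH$.
Its precoder is $\bU\bW$, and its null-space is the image under $\bU$ of that of
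$\bH$. Hence, for both designs,
\begin{equation}\label{inv}
(\bU\bW,\bU\bV)\ \text{has the same law as}\ (\bW,\bV).
\end{equation}

\subsection{Normalized SINR}

For a positive definite $N\times N$ matrix $\bT$, define
\begin{equation}
\bQ(\bT)\triangleq\He^H\left(\He\bT\He^H\right)^{-1}\He .
\end{equation}
The matrix $\bT^{1/2}\bQ(\bT)\bT^{1/2}$ is an orthogonal projection of rank $M$.
Therefore
\begin{equation}\label{proj}
\tr\{\bT\bQ(\bT)\}=M,\qquad \mathbf{0}\preceq\bQ(\bT)\preceq\bT^{-1}.
\end{equation}
Also, $\bu^H\bQ(\bT)\bu$ is convex and nonincreasing in $\bT$, because it is the
maximum over $\mathbf{y}$ of
$2\operatorname{Re}(\mathbf{y}^H\He\bu)-\mathbf{y}^H\He\bT\He^H\mathbf{y}$.

Let $\trho\triangleq\rho/(1-\rho)$, $a\triangleq(1-\phi)/(1-\beta)$, and
\begin{equation}
\bS\triangleq\frac{\phi}{K}\bW\bW^H+\frac{1-\phi}{L}\bV\bV^H,\qquad
\bD\triangleq N\diag(\bS).
\end{equation}
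Then $\tr\{\bS\}=1$, $\bD$ is positive definite almost surely,
$\mathbf{C}_{\mathrm{DA}}=\rho\frac{P}{N}\bD$, and
\begin{equation}\label{sinr}
\Gamma_k=\frac{\phi}{\beta}\,\bw_k^H\,
\bQ\left(a\bV\bV^H+\trho\bD\right)\bw_k .
\end{equation}

\section{Ergodic Capacity of Eavesdropper}

We first bound the quadratic form in \eqref{sinr} when $\bD$ is the identity.
This lemma takes the place of the Wishart approximation.

\begin{lemma}\label{lem:main}
Fix $\He$ of rank $M$, and let $M\le L<N$, $a\ge0$, $r>0$, and
$m\triangleq aL+rN$. Suppose that the $N\times(L+1)$ matrix $[\bu,\bV]$ either
{\rm(i)} is uniformly distributed over the matrices with orthonormal columns, or
{\rm(ii)} has independent columns that are uniform on the unit sphere. Then
\begin{equation}\label{main}
\E\left\{\bu^H\bQ\left(a\bV\bV^H+r\bI\right)\bu\right\}
\le\frac{Mm}{m^2-a(a+r)LM}.
\end{equation}
\end{lemma}

\begin{proof}
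See Appendix~A.
\end{proof}

The next lemma shows that no antenna emits much less than the average amount of
quantization noise.

\begin{lemma}\label{lem:flat}
For either AN design and every $\epsilon\in(0,1)$, the probability
$\pi_N(\epsilon)\triangleq\Pr\{\min_n D_{nn}<1-\epsilon\}$ tends to zero as
$N\to\infty$.
\end{lemma}

\begin{proof}
See Appendix~B.
\end{proof}

To state the result, let $\mu\triangleq1-\phi+\trho$ and
\begin{equation}
\Delta\triangleq\left(1-\frac{\alpha}{1-\beta}\right)(1-\phi)^2
+2(1-\alpha)(1-\phi)\trho+(1-\alpha)\trho^2 ,
\end{equation}
which is positive since $\alpha+\beta<1$. The bound of \cite[Theorem~1]{Xu} is
\begin{equation}
\bar{C}\triangleq\log_2\left(1+\frac{\alpha\phi\mu}{\beta\Delta}\right).
\end{equation}

\begin{theorem}\label{thm}
Let $\alpha+\beta<1$, $\phi\in(0,1]$, and $\rho\in(0,1)$. For both null-space
and random AN,
\begin{equation}\label{bound}
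\limsup_{N\to\infty}C_k\le C^\star\triangleq
\log_2\left(1+\frac{\alpha\phi\mu}{\beta(\Delta+\alpha\trho\mu)}\right)<\bar{C}.
\end{equation}
In particular, $C_k<\bar{C}$ for all sufficiently large $N$.
\end{theorem}

\begin{proof}
See Appendix~C.
\end{proof}

Several observations follow from the theorem and its proof.

1) The derivation in \cite{Xu} begins by replacing $\mathbf{C}_{\mathrm{DA}}$
with $\rho\frac{P}{N}\bI$. If this simplification is granted,
Lemma~\ref{lem:flat} is not needed, and Lemma~\ref{lem:main} gives
$C_k\le C^\star$ for every finite $N$. For ideal DACs ($\rho=0$) and $\phi<1$,
letting $r\downarrow0$ in \eqref{main} by monotone convergence gives
$C_k\le\bar{C}$ for every finite $N$.

2) Without AN, i.e., for $\phi=1$, we have
$C^\star=\log_2\left(1+\frac{\alpha}{\beta\trho}\right)$, whereas
$\bar{C}=\log_2\left(1+\frac{\alpha}{(1-\alpha)\beta\trho}\right)$. The factor
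$1-\alpha$ can thus be dropped. More generally, $C^\star$ may be substituted for
$\bar{C}$ in the asymptotic secrecy rate bounds of \cite{Xu}.

3) In \cite{Xu}, the random AN beams are treated as orthonormal. This is not
accurate at the level of the spectrum, since
$\E\{\tr\{(\bV^H\bV-\bI)^2\}\}=L(L-1)/N$ is of order $N$. Case (ii) of
Lemma~\ref{lem:main} covers the actual design. The theorem also holds for the
idealized one, in which $\bV$ is uniform with orthonormal columns and independent
of $\bH$; see the end of Appendix~A.

4) The proof uses zero-forcing only through the invariance \eqref{inv}, the
symmetry among users, the fact that the columns of $\bW$ lie in the range of
$\bH^H$, and the estimate $\tr\{(\bW\bW^H)^2\}=O_P(N)$. These properties also
hold for the matched filter $\bW=\sqrt{K/\tr\{\bG\}}\,\bH^H$, the last one
because $\E\{\tr\{\bG^2\}\}=KN(K+N)$ and $\tr\{\bG\}/(KN)\to1$ in probability.
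The theorem therefore applies to that precoder too.

\section{Conclusions}

We have proved the eavesdropper capacity bound of \cite{Xu} from the rotational
symmetry between the data beam and the AN beams. The argument requires no
information about the distribution of the eavesdropper's noise covariance, and it
improves the bound for every $\rho\in(0,1)$. It does rely on isotropic user
channels. Whether a similar argument is available for the correlated channels of
\cite{Yang} is left for future work.

\appendices

\section{Proof of Lemma~\ref{lem:main}}

Write $\bT=a\bV\bV^H+r\bI$ and $\bQ=\bQ(\bT)$. In case (ii), multiply each column
of $[\bu,\bV]$ by the square root of an independent Gamma variable with shape $N$
and mean one. The columns become independent $\mathcal{CN}(\mathbf{0},\bI/N)$
vectors. The left side of \eqref{main} does not decrease, by Jensen's inequality,
since $\bu^H\bQ(\bT)\bu$ is linear in $\bu\bu^H$ and convex in $\bT$. We may
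therefore assume Gaussian columns in case (ii).

Set $\theta=1$ in case (i) and $\theta=0$ in case (ii). In both cases, the law of
$[\bu,\bV]$ is invariant under right multiplication by unitary matrices, and
$\E\{\bu\bu^H\,|\,\bV\}=(\bI-\theta\bV\bV^H)/(N-\theta L)$. Define
\begin{equation}
A\triangleq\tr\{\bV^H\bQ\bV\},\qquad
\xi\triangleq\E\{\bu^H\bQ\bu\,|\,\bV\}=\frac{\tr\{\bQ\}-\theta A}{N-\theta L}.
\end{equation}
Both are nonnegative, and both are bounded by \eqref{proj}. We must bound
$\E\{\xi\}$.

\emph{Trace identity.} By \eqref{proj}, $aA+r\tr\{\bQ\}=M$. With
$b\triangleq a+\theta r$ and $c\triangleq r(N-\theta L)>0$, this reads
\begin{equation}\label{trace}
bA+c\,\xi=M,\qquad\text{and}\quad bL+c=m .
\end{equation}

\emph{Symmetry identity.} Let $\bv$ be a column of $\bV$. For $t\in\mathbb{C}$,
replace $(\bu,\bv)$ by
\begin{equation}
\bu_t=\frac{\bu+t\bv}{\sqrt{1+|t|^2}},\qquad
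\bv_t=\frac{\bv-t^*\bu}{\sqrt{1+|t|^2}},
\end{equation}
and let $\bT_t$ and $\bQ_t$ be the resulting matrices. This is a unitary change
of columns, so $\E\{\bu_t^H\bQ_t\bv_t\}$ does not depend on $t$. Let $\partial$
denote the Wirtinger derivative $\partial/\partial t^*$ at $t=0$. Then
\begin{equation}
\partial\bu_t^H=\bv^H,\qquad \partial\bv_t=-\bu,\qquad
\partial\bQ_t=-\bQ(\partial\bT_t)\bQ=a\,\bQ\bu\bv^H\bQ .
\end{equation}
Since $\bQ_t\preceq\bI/r$, the derivatives of $\bu_t^H\bQ_t\bv_t$ for $|t|\le1$
are bounded by a polynomial in $\|\bu\|$ and $\|\bv\|$. We may thus differentiate
under the expectation, which gives
\begin{equation}
\E\left\{\bv^H\bQ\bv-\bu^H\bQ\bu+a\,(\bu^H\bQ\bu)(\bv^H\bQ\bv)\right\}=0 .
\end{equation}
Summing over the $L$ columns and conditioning on $\bV$, we obtain
\begin{equation}\label{sym}
L\,\E\{\xi\}-\E\{A\}=a\,\E\{\xi A\}.
\end{equation}

\emph{Combining the identities.} By \eqref{sym}, $\E\{\xi\}\ge\E\{A\}/L$, and
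then \eqref{trace} gives $\E\{A\}\le LM/m$. By \eqref{trace}, the covariance of
$\xi$ and $A$ equals $-(b/c)\operatorname{Var}(A)\le0$. Hence
\begin{equation}
m\,\E\{\xi\}-M=b\left(L\,\E\{\xi\}-\E\{A\}\right)=ab\,\E\{\xi A\}
\le ab\,\E\{\xi\}\E\{A\}\le\frac{a(a+r)LM}{m}\,\E\{\xi\}.
\end{equation}
Since $m^2>a(a+r)L^2\ge a(a+r)LM$, solving for $\E\{\xi\}$ proves \eqref{main}.
\hfill$\square$

For observation 3), keep $\bV$ as in case (i) but let $\bu$ be uniform on the
sphere and independent of $\bV$. The left side of \eqref{main} is then
$\E\{\tr\{\bQ\}\}/N=\E\{A+(N-L)\xi\}/N\le\E\{\xi\}$, so \eqref{main} still holds.
Appendices~B and~C then apply unchanged.

\section{Proof of Lemma~\ref{lem:flat}}

By \eqref{inv}, the law of $\bS$ is invariant under unitary conjugation. Given
its eigenvalues $\sigma_1,\dots,\sigma_N$, each $D_{nn}$ is therefore distributed
as $N\sum_i\sigma_iE_i/\sum_iE_i$, where the $E_i$ are independent exponential
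variables of mean one. Put $d_i=\sigma_i-(1-\epsilon)/N$, so that
$\sum_id_i=\epsilon$ and $\sum_id_i^2\le\tr\{\bS^2\}$. The event
$D_{nn}<1-\epsilon$ corresponds to $\sum_id_i(E_i-1)<-\epsilon$. As $E_i-1$ has
mean $0$, variance $1$, and fourth moment $9$, this sum has fourth moment at most
$9(\sum_id_i^2)^2$. Markov's inequality and a union bound over $n$ yield
\begin{equation}
\pi_N(\epsilon)\le
\E\left\{\min\left(1,\ 9\epsilon^{-4}N\left(\tr\{\bS^2\}\right)^2\right)\right\}.
\end{equation}

By bounded convergence, it suffices to show that $\tr\{\bS^2\}=O_P(1/N)$. By
convexity, it is enough to show this for $\bV\bV^H/L$ and $\bW\bW^H/K$ in place
of $\bS$. For both designs, $\E\{\tr\{(\bV\bV^H)^2\}\}\le L+L(L-1)/N\le2L$,
which settles the first matrix. For the second, the inequality
$\tr\{\bG\}\tr\{\bG^{-1}\}\ge K^2$ gives
\begin{equation}
\frac{\tr\{(\bW\bW^H)^2\}}{K^2}=\frac{\tr\{\bG^{-2}\}}{(\tr\{\bG^{-1}\})^2}
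\le\frac{(\tr\{\bG\})^2\,\tr\{\bG^{-2}\}}{K^4}=O_P(1/N).
\end{equation}
The last step is Markov's inequality with $\E\{\tr\{\bG\}\}=KN$ and the classical
formula $\E\{\tr\{\bG^{-2}\}\}=KN/(L^3-L)$, valid for $L=N-K\ge2$
\cite[Lemma~2.10]{Tulino}. \hfill$\square$

\section{Proof of Theorem~\ref{thm}}

Permuting the users permutes the columns of $\bW$ and leaves $\bV\bV^H$ and $\bD$
unchanged. Hence $\E\{\|\bw_k\|^2\}=1$ and $\E\{\Gamma_k\}=\E\{\bar\Gamma\}$,
where $\bar\Gamma\triangleq\frac1K\sum_j\Gamma_j$. Let $\Gamma_k^0$ and
$\bar\Gamma^0$ denote the same quantities with $\bD$ replaced by $\bI$ in
\eqref{sinr}.

Condition on $\He$ and $\|\bw_k\|$. By \eqref{inv}, the matrix
$[\bw_k/\|\bw_k\|,\bV]$ falls under case (i) of Lemma~\ref{lem:main} for
null-space AN, where $\bV^H\bw_k=\mathbf{0}$, and under case (ii) for random AN.
With $r=\trho$ we have $aL=N(1-\phi)$ and $m=N\mu$, so the lemma gives
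\begin{equation}\label{flatcase}
\E\{\bar\Gamma^0\}\le\frac{\phi}{\beta}\cdot
\frac{\alpha\mu}{\mu^2-\alpha(1-\phi)(a+\trho)}
=\frac{\alpha\phi\mu}{\beta(\Delta+\alpha\trho\mu)}\triangleq\gamma^\star .
\end{equation}

If $\bD\succeq(1-\epsilon)\bI$, then
$a\bV\bV^H+\trho\bD\succeq(1-\epsilon)(a\bV\bV^H+\trho\bI)$, and so
$\bar\Gamma\le\bar\Gamma^0/(1-\epsilon)$. On the complementary event we use a
bound that always holds. Since $\bD$ is diagonal and
$\bD\succeq\frac{\phi}{\beta}\diag(\bW\bW^H)$, \eqref{proj} and \eqref{sinr}
imply
\begin{equation}
\bar\Gamma\le\frac{\phi}{\beta K\trho}\tr\{\bD^{-1}\bW\bW^H\}
\le\frac{N}{K\trho}=\frac{1}{\beta\trho}.
\end{equation}
Jensen's inequality now gives, for every $N$ and every $\epsilon\in(0,1)$,
\begin{equation}
C_k\le\log_2\left(1+\E\{\bar\Gamma\}\right)\le
\log_2\left(1+\frac{\gamma^\star}{1-\epsilon}
+\frac{\pi_N(\epsilon)}{\beta\trho}\right).
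\end{equation}
Letting $N\to\infty$ with Lemma~\ref{lem:flat}, and then $\epsilon\to0$, proves
the first inequality in \eqref{bound}. The second holds because
$\alpha\trho\mu>0$. \hfill$\square$

\end{document}
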